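# Onsager's regression hypothesis for extensively perturbed quantum systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** The quantum version of Onsager's regression hypothesis has been rigorously justified for local perturbations, while extensive perturbations were left as an open problem. We treat this case for spin chains at any positive temperature and for $d$-dimensional lattices at high temperature. For a perturbation of strength $g$, the error is at most of order $g^2(1+|t|)^{d/2}$, uniformly in the system size. An analytical example shows that the resulting time window $|t|\ll |g|^{-2/d}$ is optimal in one dimension. If the equilibrium correlations decay, the hypothesis also holds in the time-averaged mean square, uniformly up to arbitrarily late times.

## I. INTRODUCTION AND MAIN RESULTS

According to Onsager's regression hypothesis [1], a system pushed slightly out of equilibrium relaxes in the same way as its spontaneous fluctuations decay. Reimann and Eidecker-Dunkel [2] formulated a quantum version and proved that its error is of second order in the perturbation, uniformly in time and system size. Their proof, like its later applications [3], requires a local perturbation. For an extensive one, such as a uniform field, they found that the neglected terms appear to diverge in the thermodynamic limit. They related this to van Kampen's objection against linear response theory [4] and left the problem open. It is the subject of the present paper.

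Consider a cube $\Lambda\subset\mathbb Z^d$ of $N=L^d$ spins of fixed finite dimension, with open or periodic boundaries. Distances $|x-y|$ refer to the maximum norm, $\Lambda_r(x)$ is the ball of radius $r$ around $x$, and $\hbar=1$. The Hamiltonian, the perturbation, and the observable are

$$
H=\sum_{x\in\Lambda}h_x,\qquad V=\sum_{x\in\Lambda}v_x,\qquad A=\frac1N\sum_{x\in\Lambda}a_x . \tag{1}
$$

The operators $h_x,v_x,a_x$ are Hermitian, supported in $\Lambda_{r_0}(x)$, and of operator norm at most $J$. Translation invariance is not required. If it holds, the response of $A$ equals that of the single local observable $a_x$.

The system is prepared in the state

$$
\rho_g:=e^{-\beta(H-gV)}/\,\mathrm{Tr}\{e^{-\beta(H-gV)}\},\qquad \beta>0, \tag{2}
$$

and then evolves with $H$, so that

$$
\langle A\rangle_t:=\mathrm{Tr}\{\rho_gA(t)\},\qquad A(t):=e^{iHt}Ae^{-iHt}. \tag{3}
$$

We write $\rho$ for the state (2) at $g=0$, and $A_{th}:=\mathrm{Tr}\{\rho A\}$. Kubo's canonical correlation function [5] is

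$$
K_{VA}(t):=\int_0^1du\,\mathrm{Tr}\{\rho^{1-u}V\rho^uA(t)\}-V_{th}A_{th}. \tag{4}
$$

As shown in Ref. [2], it equals $\sum_{k\ge0}(i\beta)^kC^{(k)}_{VA}(t)/(k+1)!$, where $C_{VA}(t):=\mathrm{Tr}\{\rho VA(t)\}-V_{th}A_{th}$. The regression hypothesis of Ref. [2] thus consists in neglecting the error $\mathcal E(t)$ in

$$
\langle A\rangle_t-A_{th}=g\beta K_{VA}(t)+\mathcal E(t). \tag{5}
$$

This error is the remainder of the first-order Taylor expansion in $g$.

Our basic premise concerns static correlations only. We call a state $\omega$ *admissible* if it is the Gibbs state at inverse temperature $\beta$ of $H+\sum_xw_x$, with Hermitian $w_x$ supported in $\Lambda_{r_0}(x)$ and $\|w_x\|\le w$ for some fixed $w>0$. Writing $\omega(P):=\mathrm{Tr}\{\omega P\}$, we assume that all admissible states satisfy

$$
|\omega(PP')-\omega(P)\omega(P')|\le c_k\,r^{-k}\,\|P\|\,\|P'\| \tag{6}
$$

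for all $k\in\mathbb N$ and $r\ge1$, whenever $P$ is supported in some $\Lambda_r(x)$ and $P'$ outside $\Lambda_{2r}(x)$. This is known for $d=1$ at every $\beta$, and for any $d$ at high temperature (Sec. III).

Throughout, $|g|\le g_0:=w/J$. The letter $C$ denotes constants, possibly different at each occurrence, that depend only on $d,r_0,J,\beta,w$, and the $c_k$.

**First result.** For all $t$ and $L$,

$$
|\mathcal E(t)|\le C\min\left\{g^2(1+|t|)^{d/2},\;|g|\right\}. \tag{7}
$$

Hence the error is small compared with $g$ for $|t|\ll|g|^{-2/d}$, also in the thermodynamic limit.

**Second result.** For $d=1$, this window is optimal. For every $\beta$ there is a $c>0$ with the following property. For every sufficiently small $g>0$ there is a homogeneous open chain with $r_0=1$ and $J=3$ such that

$$
K_{VA}\equiv0\qquad\text{but}\qquad\mathcal E(t=g^{-2})\ge c\,g \tag{8}
$$

for all large $L$. Moreover, there is an inhomogeneous chain, independent of $g$, for which the exponent $1/2$ in (7) cannot be lowered. The time-independent $O(g^2)$ bound of Ref. [2] is therefore false for general extensive perturbations.

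**Third result.** Beyond this window, the error is still controlled by equilibrium correlations. Let $Q$ be any operator of the same form as $A$ in (1) with $[Q,H]=0$, for instance zero or a multiple of $H/N$, and put

$$
\Gamma(t):=N\,K_{A-Q,\,A-Q}(t). \tag{9}
$$

We need one further static premise, which again holds for $d=1$ and at high temperature. For each $r$ there must be $\lambda_r,C_r>0$ such that

$$
\left|\partial_\lambda^3\ln\mathrm{Tr}\{e^{-\beta H+\lambda\sum_xb_x}\}\right|\le C_rN\qquad\text{for }|\lambda|\le\lambda_r, \tag{10}
$$

whenever the $b_x$ are Hermitian, supported in $\Lambda_r(x)$, and of norm at most one.

Then, for any $T,\epsilon>0$, there is a $g_1>0$ such that

$$
\int_{t_0}^{t_0+T}dt\,\mathcal E(t)^2\le Cg^2\left[\epsilon+\int_0^Tdt\,|\Gamma(t)|\right] \tag{11}
$$

for all $|g|\le g_1$, all $L$, and all $t_0$. The threshold $g_1$ depends only on $T$, $\epsilon$, and the constants in our premises.

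In particular, suppose that for a sequence of growing systems the equilibrium correlations decay in the weak sense

$$
\lim_{T\to\infty}\limsup_{L\to\infty}\frac1T\int_0^Tdt\,|\Gamma(t)|=0 . \tag{12}
$$

Then

$$
\lim_{g\to0}\;\limsup_{L\to\infty}\;\sup_{T'>0}\;\frac1{T'}\int_0^{T'}dt\,\left[\frac{\mathcal E(t)}{g}\right]^2=0 . \tag{13}
$$

Here $g\to0$ is taken last, which is the order of limits at issue in van Kampen's objection.

Section II derives (7), (11), and (13), using locality estimates from Appendix A. The premises are verified in Sec. III and Appendix B, and related work is discussed in Sec. IV. Section V proves the second result. Section VI treats other observables and perturbations, and Sec. VII concludes.

## II. DERIVATION OF THE MAIN RESULTS

### A. Preliminaries

Let $\omega$ be the Gibbs state of $H_\omega:=H-\sum_xg_xv_x$, with site-dependent strengths $|g_x|\le g_0$. We abbreviate $\partial_x:=\partial/\partial g_x$ and $\delta B:=B-\omega(B)$. Hastings' quantum belief propagation formula [6–8] reads

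$$
\partial_x\omega=\tfrac12\{\omega,\delta\phi_x\}, \tag{14}
$$

$$
\phi_x:=\beta\int ds\,f(s)\,\hat v_x(s),\qquad f(s):=\frac{2}{\pi\beta}\ln\coth\frac{\pi|s|}{2\beta}, \tag{15}
$$

where $\hat v_x(s):=e^{iH_\omega s}v_xe^{-iH_\omega s}$ and $\{\cdot,\cdot\}$ is the anticommutator. It can be checked in the eigenbasis of $H_\omega$, since $f$ has the Fourier transform $\tanh(\beta\nu/2)/(\beta\nu/2)$.

For any fixed operator $F$, Eq. (14) gives $\partial_y\omega(F)=\frac12\omega(\{\delta\phi_y,\delta F\})$. When we differentiate again, the derivatives of the numbers $\omega(\phi_y)$ and $\omega(F)$ multiply vanishing expectation values. With $\phi_{xy}:=\partial_x\phi_y$, this leaves

$$
\partial_x\partial_y\,\omega(F)=\tfrac12\,\omega(\{\delta\phi_{xy},\delta F\})+\tfrac14\,\omega(\{\delta\phi_x,\{\delta\phi_y,\delta F\}\}). \tag{16}
$$

We call an operator $b$ *localized at* $x$ if $\|b\|\le C$ and if, for all $r\ge0$ and $k\in\mathbb N$, it lies within $C_k(1+r)^{-k}$ of an operator supported in $\Lambda_r(x)$. A *fluctuation operator* on a set $S$ of $n$ sites has the form

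$$
Y=n^{-1/2}\sum_{x\in S}\delta b_x,\qquad b_x\text{ localized at }x. \tag{17}
$$

Appendix A proves three facts by standard methods.

(i) For any $S$, the operators $\phi_y$ and $\sum_{x\in S}\phi_{xy}$ are localized at $y$. If $b$ is localized at $y$, so is $[H_\omega,b]$.

(ii) In every admissible state, fluctuation operators on a common set have bounded moments,

$$
|\omega(Y_1\cdots Y_k)|\le C_k. \tag{18}
$$

(iii) Let $\ell:=\lceil1+|t|\rceil$. There is a constant $\kappa$ such that, for every site $z$,

$$
\sum_{\max\{|x-z|,|y-z|\}>\kappa\ell}\left|\partial_x\partial_y\,\omega(a_z(t))\right|\le C. \tag{19}
$$

### B. A time-independent bound for finite regions

Let $S$ and $\Omega$ be sets of $n$ and $m$ sites. We denote by $\mathcal E_{S\Omega}(t)$ the error in (5) when $V$ and $A$ are replaced by $V_S:=\sum_{x\in S}v_x$ and $A_\Omega:=\sum_{x\in\Omega}a_x$. We will show that, for all $t$,

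$$
|\mathcal E_{S\Omega}(t)|\le C\sqrt m\,\min\{g^2n,\;|g|\sqrt n\}. \tag{20}
$$

Define

$$
X:=m^{-1/2}\left[A_\Omega(t)-\mathrm{Tr}\{\rho A_\Omega\}\right], \tag{21}
$$

and let $D(\sigma\|\rho):=\mathrm{Tr}\{\sigma(\ln\sigma-\ln\rho)\}$ be the relative entropy. The Gibbs variational principle states that

$$
\mathrm{Tr}\{\sigma F\}\le D(\sigma\|\rho)+\ln\mathrm{Tr}\{e^{\ln\rho+F}\} \tag{22}
$$

for every state $\sigma$ and every Hermitian $F$.

Since $\rho$ commutes with $H$, the function $\psi(\lambda):=\ln\mathrm{Tr}\{e^{\ln\rho+\lambda X}\}$ does not depend on $t$, and we evaluate it at $t=0$. It obeys $\psi(0)=\psi'(0)=0$. Its second derivative is the Kubo variance of $X$ in the state proportional to $e^{\ln\rho+\lambda X}$. The Kubo variance is at most the ordinary variance, because the logarithmic mean is at most the arithmetic mean.

For $|\lambda|\le\beta g_0\sqrt m$ that state is admissible, so $\psi''\le C$ by (18). For larger $|\lambda|$ we use $\psi\le2J\sqrt m\,|\lambda|$. In both cases $\psi(\lambda)\le C\lambda^2$. Choosing $F=\lambda X$ in (22) and optimizing over $\lambda$ gives

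$$
|\mathrm{Tr}\{\sigma X\}|\le C\sqrt{D(\sigma\|\rho)} \tag{23}
$$

for all $\sigma$ and $t$. This is a transport-entropy inequality of a well-known type [9,10].

In the rest of this subsection, $\omega$ is the Gibbs state of $H_\omega=H-gV_S$. The derivative $\partial_gD(\omega\|\rho)$ is $\beta^2g$ times the Kubo variance of $V_S$. Thus (18) and (23) imply

$$
D(\omega\|\rho)\le Cg^2n,\qquad|\omega(X)|\le C|g|\sqrt n. \tag{24}
$$

Dividing the second inequality by $|g|$ and letting $g\to0$ shows that the linear term of $\omega(X)$ obeys the same bound. This proves the second alternative in (20).

By Taylor's theorem, it remains to show that $|\partial_g^2\omega(X)|\le Cn$ whenever $g^2n\le1$. Summing (16) over $x,y\in S$ yields

$$
\partial_g^2\,\omega(X)=\frac{\sqrt n}{2}\,\omega(\{Y',\delta X\})+\frac n4\,\omega(\{Y^2,\delta X\})+\frac n2\,\omega(Y\,\delta X\,Y), \tag{25}
$$

where $Y:=n^{-1/2}\sum_{y\in S}\delta\phi_y$ and $Y':=n^{-1/2}\sum_{x,y\in S}\delta\phi_{xy}$ are Hermitian fluctuation operators.

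The difficulty is that $X$ is not a fluctuation operator uniformly in time, so (18) does not apply. We instead express (25) through states of controlled relative entropy, to which (23) applies at every time.

Let $B$ be one of the operators $Y$, $1\pm Y'$, $1\pm Y^2$. Put $b:=\omega(B^2)$, which is positive unless $B=0$, and consider the states

$$
\sigma:=B\omega B/b,\qquad\tilde\sigma:=\omega^{1/2}B^2\omega^{1/2}/b. \tag{26}
$$

They have the forms $MM^\dagger$ and $M^\dagger M$, and hence equal entropies, an observation familiar from quantum measurement theory [11]. Therefore

$$
D(\sigma\|\omega)-D(\tilde\sigma\|\omega)=\beta\,\mathrm{Tr}\{(\sigma-\tilde\sigma)H_\omega\}=\frac\beta b\,\omega(B[H_\omega,B]).
$$

Furthermore, $\ln\omega-\ln\rho=\beta g\sqrt n\,W+D(\omega\|\rho)$ with $W:=n^{-1/2}\delta V_S$. Combining the two identities gives

$$
D(\sigma\|\rho)=D(\tilde\sigma\|\omega)+\frac\beta b\,\omega(B[H_\omega,B])+\frac{\beta g\sqrt n}{b}\,\omega(BWB)+D(\omega\|\rho). \tag{27}
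$$

In the eigenbases of $\tilde\sigma$ and $\omega$, the first term is $\sum_{ij}\tilde\sigma_i|\langle i|j\rangle|^2\ln(\tilde\sigma_i/\omega_j)$. From $\ln u\le u$ we obtain

$$
D(\tilde\sigma\|\omega)\le\mathrm{Tr}\{\tilde\sigma^2\omega^{-1}\}=\omega(B^4)/b^2. \tag{28}
$$

Commutators with $H_\omega$ have zero mean in $\omega$. By (i), $[H_\omega,Y]$ and $[H_\omega,Y']$ are thus fluctuation operators on $S$, and so is $W$. Hence $b$, $\omega(B^4)$, $\omega(B[H_\omega,B])$, and $\omega(BWB)$ are all bounded by (18).

For $g^2n\le1$, Eqs. (24), (27), and (28) now give $b^2D(\sigma\|\rho)\le C$. With (23), it follows that

$$
|\omega(B\,\delta X\,B)|\le b\,|\mathrm{Tr}\{\sigma X\}|+b\,|\omega(X)|\le C. \tag{29}
$$

This bounds the last expectation value in (25). The other two are bounded by applying (29) to the identity

$$
2\{Z,\delta X\}=(1+Z)\,\delta X\,(1+Z)-(1-Z)\,\delta X\,(1-Z)
$$

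with $Z=Y'$ and $Z=Y^2$. Thus $|\partial_g^2\omega(X)|\le Cn$, which completes the proof of (20).

### C. Extensive perturbations

Choosing $S=\Omega=\Lambda$ in (20) and dividing by $N$ gives

$$
|\mathcal E(t)|\le C\min\{g^2\sqrt N,\;|g|\}. \tag{30}
$$

This proves the second alternative in (7), and also the first one if $L\le\ell$.

Next, let $\Omega$ be a box with sides at most $\ell$, and let $S$ consist of all sites within distance $\kappa\ell$ of $\Omega$. Then $m\le\ell^d$ and $n\le C\ell^d$. Let $G(g,g')$ denote $\omega(A_\Omega(t))$ when $g_x=g$ in $S$ and $g_x=g'$ elsewhere. By (19), both $\partial_g\partial_{g'}G$ and $\partial_{g'}^2G$ are bounded by $Cm$. Therefore

$$
|\mathcal E_{\Lambda\Omega}(t)-\mathcal E_{S\Omega}(t)|=\left|\int_0^gds\,[\partial_{g'}G(g,s)-\partial_{g'}G(0,0)]\right|\le Cg^2m .
$$

Together with (20), this yields

$$
|\mathcal E_{\Lambda\Omega}(t)|\le Cg^2\ell^d\sqrt m. \tag{31}
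$$

For $L>\ell$, the lattice can be divided into at most $(2L/\ell)^d$ such boxes. Summing (31) over them and dividing by $N$ gives $|\mathcal E(t)|\le Cg^2\ell^{d/2}$, which proves (7).

### D. Arbitrarily late times

The proof of (11) borrows two ideas from hydrodynamics: controlling a state by its relative entropy [12], and working in a Hilbert space of extensive observables [13].

The error belonging to $Q$ is constant in time, and hence $O(g^2)$ by (7). For small $g$, its contribution to (11) is absorbed into the term with $\epsilon$. By linearity, we may therefore replace $A$ by $(A-Q)/2$ and assume $Q=0$.

Evaluating (9) in the eigenbasis of $H$ gives $\Gamma(t)=\int d\mu(\nu)\,e^{i\nu t}$ with a positive, even measure $\mu$. For a real polynomial $p$, define

$$
B_p:=N\,p(\mathcal D)A,\qquad\mathcal D:=i[H,\,\cdot\,],\qquad\|p\|_\mu^2:=\int d\mu(\nu)\,|p(i\nu)|^2 .
$$

Then $B_p$ is a sum of Hermitian terms of finite range, and its Kubo variance in $\rho$ is $N\|p\|_\mu^2$.

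The operator $\mathcal D^ka_x$ is supported in $\Lambda_{(2k+1)r_0}(x)$. Its norm is at most $C^{k+1}k!$, because at most $Cj$ terms of $H$ overlap a given nested commutator at the $j$th step. By (6), the variance of $\sum_x\mathcal D^ka_x$ is at most $CN(k+1)^d$ times the square of this bound. Hence

$$
\left(\int d\mu(\nu)\,\nu^{2k}\right)^{1/2}\le C^{k+1}k!\,. \tag{32}
$$

The relative entropy of the evolved state with respect to $\rho$ is conserved, and is at most $Cg^2N$ by (24). We insert this state and $F=\lambda(B_p-\mathrm{Tr}\{\rho B_p\})$ into (22). For $|\lambda|$ below a threshold depending on $p$, Eq. (10) gives

$$
\lambda\,p(\partial_t)\left[\langle A\rangle_t-A_{th}\right]\le Cg^2+\tfrac12\lambda^2\|p\|_\mu^2+C_p|\lambda|^3 .
$$

For small $g$ we may choose $\lambda=\pm|g|/(\|p\|_\mu+|g|^{1/3})$, with the result

$$
\left|p(\partial_t)\left[\langle A\rangle_t-A_{th}\right]\right|\le|g|\left(C\|p\|_\mu+C_p|g|^{1/3}\right).
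$$

Letting $g\to0$ also shows that $|p(\partial_t)\beta K_{VA}(t)|\le C\|p\|_\mu$. Consequently,

$$
\left|p(\partial_t)\,\mathcal E(t)/g\right|\le C_*\|p\|_\mu+C_p|g|^{1/3} \tag{33}
$$

for all $t$ and $L$, once $|g|$ is below a threshold depending on $p$. The constant $C_*>0$ does not depend on $p$.

Suppose now that (11), with $C=2C_*^2$, fails for some $T$ and $\epsilon$. Then there are systems obeying our premises with common constants, strengths $g_j\to0$, and times $t_j$, such that the functions $u_j(s):=\mathcal E_j(t_j+s)/g_j$ satisfy

$$
\int_0^Tds\,u_j(s)^2>2C_*^2\left[\epsilon+\int_0^Tds\,|\Gamma_j(s)|\right]. \tag{34}
$$

By (32), a subsequence of the measures $\mu_j$ converges weakly, together with all moments, to a measure $\mu$. Let $\Gamma$ be its Fourier transform. By (32), (33), and the Arzelà–Ascoli theorem, a further subsequence of the $u_j$ converges locally uniformly, together with all derivatives, to a real function $u$. The limit obeys

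$$
|p(\partial_s)u(s)|\le C_*\|p\|_\mu\qquad\text{for all }s\in\mathbb R. \tag{35}
$$

Since $u$ is real and $\mu$ is even, this inequality extends to complex polynomials.

The Riesz representation theorem, applied to (35) at $s=0$, provides a function $\chi\in L^2(\mu)$ of norm at most $C_*$ with $u^{(k)}(0)=\int d\mu\,(i\nu)^k\chi(\nu)$ for all $k$. It follows that

$$
u(s)=\int d\mu(\nu)\,\chi(\nu)\,e^{i\nu s}. \tag{36}
$$

Indeed, by (32) and (35) the $k$th derivatives of both sides are bounded by $C^{k+1}k!$ on $\mathbb R$. Both sides are thus real analytic, and their Taylor series at zero agree.

We insert (36) for one factor of $u$ and apply the Cauchy–Schwarz inequality in $L^2(\mu)$:

$$
\left(\int_0^Tu^2\right)^2\le C_*^2\int_0^T\!\!\int_0^Tds\,ds'\,u(s)u(s')\Gamma(s-s')\le2C_*^2\int_0^T|\Gamma|\;\int_0^Tu^2 .
$$

The last step uses $2|u(s)u(s')|\le u(s)^2+u(s')^2$. This contradicts the limit of (34) and proves (11).

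To deduce (13), fix $T$ and take $\epsilon=1$. For $T'\le T$, the time average in (13) is at most $Cg^2(1+T)^d$ by (7). For $T'>T$, we cover $[0,T']$ by at most $2T'/T$ intervals of length $T$. By (11), the average is then at most $CT^{-1}[1+\int_0^T|\Gamma|]$. Letting $L\to\infty$, then $g\to0$, and finally $T\to\infty$ gives (13).

## III. VALIDITY OF THE PREMISES

In both cases below we take $w=J$, so that $g_0=1$.

*One dimension.* Theorem 1 of Kimura and Kuwahara [14] applies to finite chains with bounded interactions of finite range, without translation invariance. It bounds the thermal covariance of two operators of unit norm at distance $R$ by $c\,e^{-\sqrt{R/\xi}}$. The constants depend on $\beta$ and on the range and strength of the interaction, but not on the chain length or the sizes of the supports. (For exponential decay, see Ref. [15].)

To obtain (6), we fold the chain or ring at $x$ by merging the sites $x\pm j$. The interaction remains bounded and of finite range, while $P$ and $P'$ now act on two intervals more than $r$ apart.

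Next, (6) holds for the chain $H-(\lambda/\beta)\sum_xb_x$ uniformly in $|\lambda|\le1$, with constants depending on $r$. We apply (7) to this chain at $t=0$, with $V=\beta^{-1}\sum_xb_x$ and $A=N^{-1}\sum_xb_x$. Dividing by $g^2$ and letting $g\to0$ gives (10).

*High temperature.* Theorem 2 of Kliesch et al. [16] applies for $\beta$ below a threshold fixed by the interaction strength and the local geometry. It bounds the covariance of two operators of unit norm at distance $R$ by $c\,a\,e^{-R/\xi}$. Here $a$ counts the interaction terms crossing the boundary of one of the two supports, and $R$ must exceed a length of order $\ln a$. In (6) we have $a\le Cr^d$ and $R>r$, so (6) follows. Appendix B verifies (10) above a temperature that is independent of $r$.

In these two regimes, (7) and (11) therefore hold without further assumptions. This includes all spin chains studied in Ref. [2].

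## IV. GENERAL REMARKS

The divergences reported in Ref. [2] are compatible with (7). There, the numerator and the denominator of (2) are expanded separately. Each changes by a factor exponential in $g^2N$, and these factors cancel only in the ratio. Equation (16) works with the normalized state from the start.

At a fixed time, a size-independent error bound is accessible with known locality methods; for the static case see Refs. [8,17]. The issue is its growth with time. Combining the light cone with (18) and the operator norm of $a_z(t)$ gives $g^2(1+|t|)^d$, and hence the window $|t|\ll|g|^{-1/d}$. The entropy argument (26)–(29) squares this time scale. The new window ends when the relative entropy inside the light cone, of order $g^2|t|^d$, reaches order one.

Other rigorous response theories concern different settings. Bru and de Siqueira Pedra [18] control nonlinear response to external driving by Lieb–Robinson bounds for multi-commutators. Adiabatic switching at low temperature is treated in Ref. [19] for weakly interacting fermions and in Ref. [20] for weakly interacting spins, where the error contains a factor $(1+t)^{2d+1}$. Chiba and Shimizu [21] study thermalization after a global quench to first order in its strength. We are not aware of an earlier counterpart of (7), (8), or (11).

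Van Kampen's objection is often formalized as the interchange of the weak-perturbation and long-time limits [22]. For the time-averaged regression problem, (13) reduces this interchange to the equilibrium property (12), and requires no information on higher-order time correlations. Property (12) is expected in nonintegrable systems if $Q$ is the projection of $A$ onto the local conserved quantities. We do not prove it for any such system.

## V. AN ANALYTICAL EXAMPLE

We couple the current through each bond of an XX chain to an additional spin. This is the spin galvanometer of Levitov, Lee, and Lesovik [23]. Related growth of nonlinear response through accumulated phases is described in Ref. [24].

### A. Homogeneous chain

In terms of Jordan–Wigner fermions $c_1,\dots,c_N$, let

$$
H_0:=\sum_l(c_{l+1}^\dagger c_l+c_l^\dagger c_{l+1}),\qquad j_l:=i(c_l^\dagger c_{l+1}-c_{l+1}^\dagger c_l),\qquad I:=\sum_lj_l ,
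$$

where sums over $l$ run from $1$ to $N-1$. The additional spins have Pauli matrices $\tau_l^{x,y,z}$. For $g,\theta\in(0,1]$ and $\lambda:=\theta g$, we choose

$$
H=H_0+\lambda\sum_l\tau_l^zj_l,\qquad V=\sum_l(j_l+\tau_l^x+\theta\,\tau_l^zj_l),\qquad A=\frac1N\sum_l\tau_l^y. \tag{37}
$$

Two symmetries of $H$ reverse the sign of $A$. The first is $\prod_l\tau_l^z$, which leaves $j_l$ and $\tau_l^zj_l$ invariant. The second is $\prod_l\tau_l^x$ combined with $c_l\to(-1)^lc_l^\dagger$, which leaves $\tau_l^x$ invariant. Hence $A_{th}=0$ and $K_{VA}\equiv0$, so that $\mathcal E(t)=\langle A\rangle_t$.

Since $H-gV=H_0-gI-g\sum_l\tau_l^x$, the initial state factorizes. We denote its fermionic factor by $\omega$. The single-particle energies of $H_0-gI$ are $\sqrt{1+g^2}\,\varepsilon_k$, with $\varepsilon_k=2\cos[\pi k/(N+1)]$ and $k=1,\dots,N$. Differentiating the partition function gives

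$$
\omega(I)=\frac{g}{2\sqrt{1+g^2}}\sum_k\varepsilon_k\tanh\frac{\beta\sqrt{1+g^2}\,\varepsilon_k}{2}\ge c'gN \tag{38}
$$

for $N\ge2$, where $c'>0$ depends only on $\beta$.

All $\tau_l^z$ are conserved. Writing $1+i\lambda=\gamma e^{i\alpha}$, the coefficient of $c_{l+1}^\dagger c_l$ in $H$ is $\gamma e^{-i\alpha\tau_l^z}$, and $\alpha\le\lambda\le\alpha\gamma$.

Fix $l$ and the values of all other $\tau^z_{l'}$. Let $H(\varphi)$ be the resulting fermionic Hamiltonian with coefficient $\gamma e^{-i\varphi}$ on bond $l$, where $|\varphi|\le\alpha$. Then

$$
\langle\tau_l^y\rangle_t=\tanh(\beta g)\,\overline{\mathrm{Im}\,\omega(U(\alpha))},\qquad U(\varphi):=e^{iH(\varphi)t}e^{-iH(-\alpha)t}, \tag{39}
$$

where the bar is the uniform average over the other spins.

With $N_l:=\sum_{l'=l+1}^Nc_{l'}^\dagger c_{l'}$ we have $H(\varphi)=e^{-i\varphi N_l}H(0)e^{i\varphi N_l}$. Therefore $U(-\alpha)=1$ and

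$$
U'(\varphi)=i\Delta(\varphi)U(\varphi),\qquad\Delta(\varphi):=e^{iH(\varphi)t}N_le^{-iH(\varphi)t}-N_l. \tag{40}
$$

Integrating the adjoint equation shows that the Hilbert–Schmidt norm of $(U^\dagger-1)\omega^{1/2}$ is at most $2\alpha\max_\varphi\omega(\Delta^2)^{1/2}$. By unitarity, the same holds for $(U-1)\omega^{1/2}$. Writing $\omega(\Delta U)=\omega(\Delta)+\omega(\Delta(U-1))$ and using the Cauchy–Schwarz inequality, we find

$$
\left|\omega(U(\alpha))-1-i\int_{-\alpha}^\alpha d\varphi\,\omega(\Delta(\varphi))\right|\le4\alpha^2\max_\varphi\,\omega(\Delta(\varphi)^2). \tag{41}
$$

The single-particle matrix $\mathsf d$ of $\Delta$ is a difference of two projectors, so $\|\mathsf d\|\le1$. It is also the time integral of the current through one bond, so its trace norm is at most $2\gamma t$. Wick's theorem gives

$$
\omega(\Delta^2)-\omega(\Delta)^2=\mathrm{tr}\{\mathsf n\,\mathsf d\,(1-\mathsf n)\,\mathsf d\}\le2\gamma t, \tag{42}
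$$

where $\mathsf n$ is the Fermi function of the single-particle matrix of $H_0-gI$.

A gauge transformation maps $H(\varphi)$ to $\gamma H_0$, and $\Delta(\varphi)$ to

$$
\Delta_l^0:=e^{i\gamma H_0t}N_le^{-i\gamma H_0t}-N_l .
$$

It changes each hopping phase by at most $\alpha$, and hence the single-particle matrix of $H_0-gI$ by at most $C\alpha$ in norm. By its Matsubara resolvent expansion, the Fermi function is Lipschitz in operator norm with constant $\beta/4$. Together with the trace norm bound, this yields

$$
|\omega(\Delta(\varphi))-\omega(\Delta_l^0)|\le C\alpha t,\qquad|\omega(\Delta_l^0)|\le Cgt. \tag{43}
$$

The second bound follows by comparison with the Gibbs state of $H_0$, in which $\Delta_l^0$ has zero mean.

We now set $t=g^{-2}$. Equations (41)–(43) imply, for every spin configuration,

$$
\left|\mathrm{Im}\,\omega(U(\alpha))-2\alpha\,\omega(\Delta_l^0)\right|\le C\theta^2 .
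$$

Furthermore, $\sum_l\Delta_l^0=\int_0^{\gamma t}ds\,e^{iH_0s}Ie^{-iH_0s}$, and $[H_0,I]=2i(c_N^\dagger c_N-c_1^\dagger c_1)$ has norm two. Thus $\sum_l\omega(\Delta_l^0)\ge\gamma t\,\omega(I)-(\gamma t)^2$. With (38) and (39), we arrive at

$$
\mathcal E(g^{-2})\ge\tanh(\beta g)\left[2c'\theta-C\theta^2-\frac{C}{g^3N}\right]. \tag{44}
$$

Fixing a sufficiently small $\theta$, which depends only on $\beta$, proves (8).

### B. A chain that does not depend on $g$

In (37), the coupling $\lambda$ is tuned to $g$. To remove this dependence, choose strengths $g_k\to0$ and lengths $L_k$ for which (8) holds. We build one chain from uncoupled copies of these segments, such that type $k$ occupies the asymptotic fraction $p_k=(1-\eta)\eta^{k-1}$ of all sites. In the thermodynamic limit, taken along complete segments, its error is $\sum_kp_k\mathcal E_k(t)$.

Consider $g=g_k$ and $t=g_k^{-2}$. Type $k$ contributes at least $cp_kg_k$. By (30), the types $j>k$ contribute at most $Cg_kp_k\eta/(1-\eta)$ in modulus, and the types $j<k$ at most $Cg_k^2\max_{j<k}\sqrt{L_j}$.

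We first fix $\eta$ small and then choose the $g_k$ recursively, so that each of these two terms is at most $cp_kg_k/4$ and $p_k\ge1/\ln(1/g_k)$. Then

$$
\mathcal E(g_k^{-2})\ge\frac{c\,g_k}{2\ln(1/g_k)}\qquad\text{at }g=g_k. \tag{45}
$$

For this fixed chain, no bound $Cg^2(1+|t|)^a$ with $a<1/2$ can hold.

## VI. GENERALIZATION

Without translation invariance, one may also wish to average $a_x$ over a smaller cube of side $M$. For $M\le\ell$ we use (31) directly, and for $M>\ell$ we subdivide the cube as in Sec. II C. The result is

$$
|\mathcal E(t)|\le Cg^2\,\frac{(1+|t|)^d}{\min\{M,\,1+|t|\}^{d/2}} . \tag{46}
$$

The case $M=1$ covers a single local observable in an arbitrary inhomogeneous system.

For bounded perturbations, neither locality nor (6) is needed. We record this standard consequence of Araki's perturbation theory [25] for completeness. For any finite-dimensional $H$, the Dyson expansion around $\omega=\rho_g$ gives

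$$
\tfrac12\,\partial_g^2\langle A\rangle_t=\beta^2\int_{s_1,s_2\ge0,\;s_1+s_2\le1}ds_1ds_2\,\mathrm{Tr}\{\omega^{s_1}\delta V\,\omega^{s_2}\delta V\,\omega^{1-s_1-s_2}\,\delta A(t)\}.
$$

Hölder's inequality bounds the integrand by $8\|V\|^2\|A\|$. Hence

$$
|\mathcal E(t)|\le4\,(g\beta\|V\|)^2\,\|A\| \tag{47}
$$

for all $g$, $\beta$, and $t$. The model-dependent factor in the bound of Ref. [2] can thus be dropped, together with its temperature restriction for $d\ge2$.

## VII. CONCLUSIONS

The quantum regression hypothesis survives extensive perturbations in the thermodynamic limit. It holds at every instant for $|t|\ll|g|^{-2/d}$, and in one dimension it can fail at $t=g^{-2}$. Van Kampen's objection is justified to that extent. However, once the equilibrium correlations decay, deviations of order $g$ can occupy only a vanishing fraction of the time.

Several questions remain open. We do not know whether the exponent $d/2$ is optimal for $d\ge2$, or whether it is attained by a single translation-invariant chain. Our proof of (11) gives no explicit value of $g_1$. At low temperatures in $d\ge2$, the results for extensive perturbations are conditional on the static premises (6) and (10).

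## APPENDIX A: LOCALITY ESTIMATES

The arguments below follow standard lines; compare Ref. [8] for (i) and Ref. [26] for (ii).

We use the Lieb–Robinson bound [27] in the following form. Let an operator of norm at most $J$, supported in $\Lambda_{r_0}(x)$, evolve for a time $s$ with $H$ or $H_\omega$. For every $r\ge0$, it then lies within

$$
C\min\{1,\,e^{-\zeta(r-c_0|s|)}\} \tag{A1}
$$

of an operator of norm at most $J$ supported in $\Lambda_r(x)$. The constants $\zeta>0$ and $c_0\ge1$ depend only on $d,r_0,J,w$.

*Proof of (i).* Differentiating (15) gives

$$
\phi_{xy}=-i\beta\int ds\,f(s)\int_0^sdu\,[\hat v_x(u),\hat v_y(s)]. \tag{A2}
$$

The function $f$ is integrable and decays exponentially. We split the integrals in (15) and (A2) at $|s|=r/(2c_0)$. By (A1), truncating all evolved operators at radius $r$ changes $\phi_y$ and $\phi_{xy}$ by at most $Ce^{-\zeta'r}$, for some $\zeta'>0$. Hence $\phi_y$ is localized at $y$.

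For $x\ne y$ and $r=|x-y|/3$, the truncated commutator vanishes. Thus $\|\phi_{xy}\|\le Ce^{-\zeta'|x-y|/3}$. To approximate $\phi_{xy}$ in $\Lambda_r(y)$, we truncate at radius $r/2$ if $|x-y|\le r/2$, and replace $\phi_{xy}$ by zero otherwise. The error is at most $Ce^{-\zeta'\max\{r/2,|x-y|\}/3}$. Its sum over $x$ decays faster than any power of $r$.

Finally, a localized operator $b$ is a telescoping sum of terms supported in $\Lambda_r(y)$, $r=0,1,\dots$, whose norms decay faster than any power. Commutation with $H_\omega$ enlarges each radius by at most $2r_0$ and each norm by a factor of at most $C(1+r)^d$. Hence $[H_\omega,b]$ is localized at $y$.

*An isolated factor.* Let $b_1,\dots,b_k$ have norms at most $C$. Suppose that each $b_i$ lies within $\varepsilon\le C$ of an operator supported in $\Lambda_r(x_i)$, with $r\ge1$. If one of the points $x_j$ is more than $3r$ away from all the others, then

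$$
|\omega(\delta b_1\cdots\delta b_k)|\le C_k\,(\varepsilon+c_qr^{-q})\qquad\text{for all }q. \tag{A3}
$$

To see this, replace every factor by its centered truncation, at a cost $C_k\varepsilon$. The $j$th factor then commutes with the others and has zero mean. The product of the others is supported outside $\Lambda_{2r}(x_j)$, so (6) applies.

*Proof of (ii).* The case $k=1$ is trivial. For $k\ge2$, expand the product in (18) and assign to each tuple $(x_1,\dots,x_k)\in S^k$ the number

$$
R:=\max_j\min_{i\ne j}|x_i-x_j| .
$$

By (A3) with $r=R/4$, or trivially if $R<4$, the corresponding expectation value is at most $C_{k,q}(1+R)^{-q}$.

Joining points at distance at most $R$ leaves no point isolated, and so produces at most $k/2$ connected components. There are thus at most $C_kn^{k/2}(1+R)^{dk}$ tuples with a given $R$. Choosing $q=dk+2$ and summing over $R$ proves (18).

*Proof of (iii).* Put $\kappa:=14c_0$. Since $\partial_x\partial_y=\partial_y\partial_x$, we may assume that $R:=|y-z|\ge|x-z|$, with $R>\kappa\ell$. Choose $r:=R/7$, so that $r\ge1$ and $r\ge2c_0|t|$. By (A1), $a_z(t)$ lies within $Ce^{-\zeta r/2}$ of an operator supported in $\Lambda_r(z)$.

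We apply (A3) to (16) with $F=a_z(t)$. In the first term, the two points are $y$ and $z$, at distance $R>3r$. In the second term, $y$ is isolated if $|x-z|\le R/2$, and $z$ is isolated otherwise. Both terms are therefore at most $C_qR^{-q}$ for every $q$. There are at most $CR^{2d}$ pairs $(x,y)$ with a given $R$, and (19) follows.

## APPENDIX B: VERIFICATION OF (10) AT HIGH TEMPERATURE

We use a standard cluster expansion. Let $k_i$ run over the terms $-\beta h_x$ and $\lambda b_x$, with complex $\lambda$, and let $Z_i$ be the balls supporting them. Let $\Xi(\lambda)$ be the normalized trace of $e^{\sum_ik_i}$.

Group the words of the exponential series according to the set $\mathcal F$ of terms occurring in them. The resulting weights obey

$$
|W(\mathcal F)|\le\prod_{i\in\mathcal F}(e^{\|k_i\|}-1),
$$

and they factorize over the connected components of $\mathcal F$. The Kotecký–Preiss criterion [28] guarantees $\Xi(\lambda)\ne0$ if, for every $x$,

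$$
\sum_{\mathcal F\text{ connected},\;x\in\mathrm{supp}\,\mathcal F}|W(\mathcal F)|\,e^{|\mathrm{supp}\,\mathcal F|}\le1. \tag{B1}
$$

Put $z_i:=(e^{\|k_i\|}-1)e^{|Z_i|}$. Let $\Sigma_n$ be the maximum over $x$ of the sum of $\prod_{i\in\mathcal F}z_i$ over the sets in (B1) with at most $n$ elements, so that $\Sigma_0=0$. Removing a term $i$ with $x\in Z_i$ splits $\mathcal F$ into connected sets with disjoint supports, each of which meets $Z_i$. Hence

$$
\Sigma_{n+1}\le\max_x\sum_{i:\,x\in Z_i}z_i\,(1+\Sigma_n)^{|Z_i|}.
$$

By induction, (B1) holds if $\sum_{i:\,x\in Z_i}z_i2^{|Z_i|}\le1$ for all $x$. The terms $-\beta h_x$ contribute at most $1/2$ to this sum if $\beta$ is below a threshold depending only on $d,r_0,J$. The terms $\lambda b_x$ contribute at most $1/2$ for $|\lambda|\le2\lambda_r$, with a suitable $\lambda_r>0$.

Thus $\ln[\Xi(\lambda)/\Xi(0)]$ is analytic in this disc, and its real part is at most $2(\beta J+\lambda_r)N$. The Borel–Carathéodory and Cauchy inequalities now give (10).

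## REFERENCES

[1] L. Onsager, Phys. Rev. **37**, 405 (1931); **38**, 2265 (1931).

[2] P. Reimann and C. Eidecker-Dunkel, *Onsager's regression hypothesis adjusted to quantum systems*, arXiv:2407.11711.

[3] P. Reimann and C. Eidecker-Dunkel, arXiv:2604.11392; L. Dabelow, C. Eidecker-Dunkel, and P. Reimann, arXiv:2603.23058.

[4] N. G. van Kampen, Phys. Norv. **5**, 279 (1971).

[5] R. Kubo, J. Phys. Soc. Jpn. **12**, 570 (1957).

[6] M. B. Hastings, Phys. Rev. B **76**, 201102 (2007).

[7] A. Anshu, S. Arunachalam, T. Kuwahara, and M. Soleimanifar, Nat. Phys. **17**, 931 (2021).

[8] Á. Capel, M. Moscolari, S. Teufel, and T. Wessel, arXiv:2310.09182.

[9] K. Marton, IEEE Trans. Inf. Theory **32**, 445 (1986); S. G. Bobkov and F. Götze, J. Funct. Anal. **163**, 1 (1999).

[10] G. De Palma and C. Rouzé, arXiv:2106.15819; G. De Palma and D. Pastorello, arXiv:2403.18617.

[11] G. Lindblad, Commun. Math. Phys. **28**, 245 (1972).

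[12] H.-T. Yau, Lett. Math. Phys. **22**, 63 (1991).

[13] B. Doyon, Commun. Math. Phys. **391**, 293 (2022).

[14] Y. Kimura and T. Kuwahara, arXiv:2403.11431.

[15] T. Bergamaschi and C.-F. Chen, arXiv:2510.08533.

[16] M. Kliesch, C. Gogolin, M. J. Kastoryano, A. Riera, and J. Eisert, Phys. Rev. X **4**, 031019 (2014).

[17] L. Becker, arXiv:2609.31858.

[18] J.-B. Bru and W. de Siqueira Pedra, arXiv:1702.08869.

[19] R. L. Greenblatt, M. Lange, G. Marcelli, and M. Porta, Commun. Math. Phys. **405**, 75 (2024).

[20] J. Henheik, M. Lemm, and T. Wessel, arXiv:2610.25249.

[21] Y. Chiba and A. Shimizu, arXiv:2303.03868.

[22] J. Dereziński, V. Jakšić, and C.-A. Pillet, arXiv:2601.20373.

[23] L. S. Levitov, H. Lee, and G. B. Lesovik, J. Math. Phys. **37**, 4845 (1996).

[24] M. Fava, S. Gopalakrishnan, R. Vasseur, F. H. L. Essler, and S. A. Parameswaran, arXiv:2208.09490.

[25] H. Araki, Publ. Res. Inst. Math. Sci. **9**, 165 (1973).

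[26] D. Goderis, A. Verbeure, and P. Vets, Probab. Theory Relat. Fields **82**, 527 (1989).

[27] E. H. Lieb and D. W. Robinson, Commun. Math. Phys. **28**, 251 (1972); B. Nachtergaele, Y. Ogata, and R. Sims, J. Stat. Phys. **124**, 1 (2006).

[28] R. Kotecký and D. Preiss, Commun. Math. Phys. **103**, 491 (1986).
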